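# On the thermodynamics of nonholonomic constraints

Claude

*Autonomous unpublished manuscript*

2020 MS Classification: 37J60, 60H10, 82C31

*Abstract.* We study mechanical systems whose linear nonholonomic constraints are enforced by strong friction at a contact of temperature $T_c$. First, the limit of infinite friction is determined. It consists of the Lagrange–d'Alembert equations with an additional force $-T_cH$, where $H$ is the mean curvature of the distribution orthogonal to the constraints. For bracket generating constraints and a nondegenerate ambient bath, steady states and heat currents converge as well. Next, we prove that such a system, with ideal constraints, can extract work from a single heat bath if and only if its free motion has no invariant volume. This establishes, together with its converse, a general principle proposed by Jagla, Bloch and Rojo. When there is no invariant volume, the system yields autonomous engines whose efficiency approaches that of Carnot. The Nosé–Hoover thermostat appears as an example.

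## 1. *Introduction*

Nonholonomic constraints are idealizations of friction. The question of how to make this precise goes back to Carathéodory [2] and Fufaev [8], who discussed the Chaplygin sleigh. It was answered in general by Brendelev [1] and Karapetyan [17] (see also [5]): if forbidden velocities are damped by a viscous force whose strength tends to infinity, the motion converges to a solution of the Lagrange–d'Alembert equations. The limit conserves energy but need not preserve any volume in phase space. The obstruction to an invariant volume is well understood [3, 7, 19].

At positive temperature every friction force is accompanied by noise, and much less is known. Most of the literature imposes the constraints first and adds noise afterwards [11, 12, 16], or perturbs the constraints themselves by a prescribed random term [9]. For Chaplygin systems, Hochgerner and Ratiu [11] obtained in this way a stochastic criterion for the existence of an invariant volume. Holmes-Cerfon [12] found that rolling constraints change the equilibrium distribution of a cluster of discs. She pointed out that the physical validity of the effect depends on how the constraints arise, and left this open. Hartmann, Neureither and Sharma [10] recently proved limit theorems for the realization of constraints in Langevin dynamics, but only for linear and affine holonomic constraints.

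Jagla, Bloch and Rojo [14] have shown that the issue concerns the second law of thermodynamics. An ideal Chaplygin sleigh, fitted with a sail, gains energy without bound from a single heat bath. They explain that an ideal constraint is tacitly at zero temperature, and give numerical evidence that the effect disappears when the friction at the blade carries its thermal noise. They propose that the mechanism applies generally to nonholonomic systems which fail to preserve phase volume, and leave the general case for future work. Two questions thus arise. Which equations replace those of Lagrange–d'Alembert at positive temperature? And which ideal nonholonomic systems violate the second law?

In the present paper we answer both, for arbitrary linear constraints on a closed configuration manifold. The limit equations contain one new force, $-T_cH$, which does not depend on the details of the friction (Theorem 3.2). It resembles the Fixman correction for stiff holonomic constraints, but in general it has no potential. Our main result (Theorem 5.3) concerns bracket generating constraints and an ambient bath that damps every allowed velocity. It states that work can be extracted if and only if the free nonholonomic flow has no invariant volume. In that case we give an explicit load against which the system works, and compute the efficiency exactly.

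The method of correctors used below is classical [22], and our entropy balance is of the type familiar from heat conduction models [4]. Besides the identification of the limit, the main new step is a moment bound for steady states that is uniform in the strength of the friction (Lemma 4.2). Some problems remain. We do not treat steady states for a degenerate ambient bath, nor constraints that are nonlinear in the velocities.

The paper is organized as follows. Section 2 recalls the nonholonomic equations and the criterion for an invariant volume. In Section 3 we pass to the limit of infinite friction, and in Section 4 we do the same for steady states. Section 5 deals with the second law. Two examples are worked out in Section 6. The standard results on diffusions that we use are stated in an Appendix.

All geometric data are smooth, and Boltzmann's constant is $1$. The letters $c,C$ denote positive constants which may change from line to line. They do not depend on the small parameter $\varepsilon$ unless this is stated. On a Euclidean vector bundle, $\partial$ denotes the gradient along the fibres.

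## 2. *Nonholonomic systems and invariant volumes*

### 2.1. *The equations of motion*

Let $Q$ be a closed connected manifold with kinetic energy metric $\langle\cdot,\cdot\rangle$ and Levi-Civita connection $\nabla$. Let $D\subset TQ$ be the constraint distribution and $P$ the orthogonal projection onto it. We always split a velocity as
$$v=u+w,\qquad u=Pv\in D,\quad w\in D^\perp .$$
Put $S(v,\xi)=(\nabla_vP)\xi$. The endomorphism $\nabla_vP$ is symmetric, and differentiation of $P^2=P$ shows that it interchanges $D$ and $D^\perp$. Along a geodesic with velocity $v$ we therefore have
$$P\nabla_tu=S(v,w),\qquad \nabla_tw=-S(v,v). \tag{2.1}$$
We write $X$ for the geodesic spray on $TQ$.

The operator $P\nabla$ is a metric connection on the bundle $D$. Denote by $\xi^h$ the corresponding horizontal lift of $\xi\in TQ$ to $D$. The Lagrange–d'Alembert equations with a force field $F$ on $Q$ are
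$$\dot q=u,\qquad P\nabla_tu=PF. \tag{2.2}$$
For $F=0$ they define the vector field $Y=u^h$ on $D$, which we call the **free nonholonomic flow**.

### 2.2. *The modular form*

Let $N_\alpha$ be a local orthonormal frame of $D^\perp$. The **mean curvature** of $D^\perp$ is the section of $D$ given by
$$H=\sum_\alpha P\nabla_{N_\alpha}N_\alpha=-\sum_\alpha S(N_\alpha,N_\alpha). \tag{2.3}$$
The **modular form** is the section $\beta=\langle H,\cdot\rangle$ of $D^*$. For a section $U$ of $D$ one has
$$\beta(U)=-\sum_\alpha\langle\nabla_{N_\alpha}U,N_\alpha\rangle=\sum_\alpha\langle[U,N_\alpha],N_\alpha\rangle. \tag{2.4}$$
We say that $\beta$ is **exact** if $\beta=d\psi|_D$ for some $\psi\in C^\infty(Q)$.

Let $\nu$ be the product of the Riemannian measure on $Q$ and Lebesgue measure on the fibres of $D$. The following proposition is known, and we include its short proof. The divergence formula is essentially in [19]. The restriction to the zero section was used for Chaplygin systems in [3, Theorem 7.5], and a general criterion is given in [7].

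**Proposition 2.1.** *One has $\operatorname{div}_\nu Y=-\beta(u)$. The field $Y$ preserves a smooth positive density on $D$ if and only if $\beta$ is exact.*

*Proof.* In a local orthonormal frame $E_i$ of $D$, put $\omega_{ij}^k=\langle\nabla_{E_i}E_j,E_k\rangle$. Then $Y=u^iE_i-\omega^k_{ij}u^iu^j\,\partial/\partial u^k$. Since $\omega^k_{ik}=0$, and $\operatorname{div}E_j=\sum_k\omega^k_{kj}-\beta(E_j)$ by (2.4), the first assertion follows.

Thus $e^\varphi\nu$ is invariant if and only if $Y\varphi=\beta(u)$. Let $\psi$ be the restriction of $\varphi$ to the zero section. Evaluating this equation at $su$, dividing by $s$ and letting $s\to0$, we get $d\psi(u)=\beta(u)$. Conversely, if $\beta=d\psi|_D$, then $e^\psi\nu$ is invariant. ∎

## 3. *Realization of the constraints at positive temperature*

### 3.1. *The model*

We drop the constraints and couple the system to two heat baths.

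The **ambient bath** has temperature $T_a\ge0$ and friction tensor $A=\sum_ja_j\otimes a_j$, where the $a_j$ are finitely many arbitrary vector fields.

The **contact** has temperature $T_c\ge0$ and friction tensor $\varepsilon^{-1}\Gamma$. Here $\Gamma=\sum_l\gamma_l\otimes\gamma_l$, and the $\gamma_l$ are finitely many sections of $D^\perp$ which span it at each point. Thus $\Gamma$ vanishes on $D$ and is positive definite on $D^\perp$.

The fluctuation–dissipation relation fixes the noise. With independent Brownian motions $B^j,\tilde B^l$, the Langevin equations are
$$dq=v\,dt,\qquad \nabla v=\Big(F-Av-\frac1\varepsilon\Gamma v\Big)dt+\sqrt{2T_a}\sum_ja_j\,dB^j+\sqrt{\frac{2T_c}{\varepsilon}}\sum_l\gamma_l\,d\tilde B^l. \tag{3.1}$$
The noise coefficients depend only on $q$, so the Itô and Stratonovich readings agree. The generator is $\mathcal L_\varepsilon=\mathcal K+\varepsilon^{-1}\mathcal O$, where
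$$\mathcal K\varphi=X\varphi+\langle F-Av,\partial\varphi\rangle+T_a\operatorname{tr}(A\,\partial^2\varphi),\qquad
\mathcal O\varphi=-\langle\Gamma w,\partial\varphi\rangle+T_c\operatorname{tr}(\Gamma\,\partial^2\varphi).$$

Put $A_D=PA|_D$. We shall compare (3.1) with the following system on $D$:
$$dq=u\,dt,\qquad P\nabla u=(PF-T_cH-A_Du)\,dt+\sqrt{2T_a}\sum_jPa_j\,dB^j. \tag{3.2}$$
Its generator is
$$\mathcal L\varphi=Y\varphi+\langle PF-T_cH-A_Du,\partial\varphi\rangle+T_a\operatorname{tr}(A_D\,\partial^2\varphi).$$
For $T_c=0$, (3.2) is the system with **ideal constraints** coupled to one heat bath, as considered in [14, 16].

We write $G_p=(1+|v|^2)^p$, on $TQ$ as well as on $D$. Since $XG_1=0$ and $YG_1=0$, each generator maps $G_1$ to a function bounded above by a multiple of $G_1$. Hence neither process explodes.

### 3.2. *The limit of infinite friction*

We regard a function $\varphi$ on $D$ as a function on $TQ$ by composing it with $P$. Then $\mathcal O\varphi=0$, and (2.1) gives
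$$\mathcal K\varphi=Y\varphi+w^h\varphi+\langle S(u,w)+S(w,w)+PF-A_Du-PAw,\ \partial\varphi\rangle+T_a\operatorname{tr}(A_D\,\partial^2\varphi). \tag{3.3}$$
Introduce a linear form and a symmetric endomorphism on $D^\perp$, both depending smoothly on $(q,u)$:
$$\ell_\varphi(w)=w^h\varphi+\langle S(u,w)-PAw,\partial\varphi\rangle,\qquad \langle M_\varphi w,w\rangle=\langle S(w,w),\partial\varphi\rangle.$$
By (2.3), $\operatorname{tr}M_\varphi=-\langle H,\partial\varphi\rangle$. Therefore
$$\mathcal K\varphi=\mathcal L\varphi+\ell_\varphi(w)+\langle M_\varphi w,w\rangle-T_c\operatorname{tr}M_\varphi. \tag{3.4}$$
In particular, $\mathcal L\varphi$ is the average of $\mathcal K\varphi$ when $w$ is a centred Gaussian with covariance $T_c\,\mathrm{Id}$.

**Lemma 3.1.** *For each $\varphi\in C^\infty(D)$ there is $\chi\in C^\infty(TQ)$, polynomial of degree at most two in $w$ and independent of $\varepsilon$, such that*
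$$\mathcal L_\varepsilon(\varphi+\varepsilon\chi)=\mathcal L\varphi+\varepsilon\mathcal K\chi.$$

*Proof.* On $D^\perp$ put $\hat M=\int_0^\infty e^{-s\Gamma}M_\varphi e^{-s\Gamma}ds$, so that $\Gamma\hat M+\hat M\Gamma=M_\varphi$. Let $\chi=\ell_\varphi(\Gamma^{-1}w)+\langle\hat Mw,w\rangle$. Then
$$\mathcal O\chi=-\ell_\varphi(w)-\langle M_\varphi w,w\rangle+T_c\operatorname{tr}M_\varphi,$$
and (3.4) completes the proof. ∎

Fix a proper embedding $\iota$ of $D$ in a Euclidean space.

**Theorem 3.2.** *Let $(q^\varepsilon,v^\varepsilon)$ solve (3.1) with any fixed initial value $(q_0,v_0)\in TQ$, and put $z^\varepsilon=(q^\varepsilon,Pv^\varepsilon)$. Let $z=(q,u)$ solve (3.2), with the same $B^j$ and initial value $(q_0,Pv_0)$. For every $t_1,\delta>0$ there is $C$ such that, for all small $\varepsilon$,*
$$\mathbb P\Big(\sup_{t\le t_1}|\iota(z_t^\varepsilon)-\iota(z_t)|>C\sqrt\varepsilon\Big)\le\delta.$$

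*Proof.* Fix $R>|Pv_0|+1$. Let $\tau$ be the smaller of $t_1$ and the first time at which $|Pv^\varepsilon|$ or $|u|$ equals $R$. Constants may now depend on $R$, $t_1$, $v_0$ and $p$.

We first estimate the fast variable. On $\{|Pv|\le R\}$ we have $\langle\Gamma w,w\rangle\ge cG_1-C$. Hence, for each integer $p\ge1$,
$$\mathcal OG_p\le CG_{p-1}-2pG_{p-1}\langle\Gamma w,w\rangle\le C-cG_p.$$
Also $\mathcal KG_p\le CG_p$. So $\mathcal L_\varepsilon G_p\le(C-cG_p)/\varepsilon$ on this set when $\varepsilon$ is small, and Itô's formula gives
$$\mathbb E\int_0^\tau G_p(v_t^\varepsilon)\,dt\le C. \tag{3.5}$$
The drift of $G_2(v^\varepsilon)$ is at most $C/\varepsilon$. The quadratic variation of its martingale part is at most $C\varepsilon^{-1}\int G_3\,dt$. By (3.5) and Doob's inequality,
$$\mathbb E\sup_{t\le\tau}G_2(v_t^\varepsilon)\le C/\varepsilon. \tag{3.6}$$

Apply Lemma 3.1 to the components of $\iota$, and put $\Sigma_j=\sqrt{2T_a}\,\langle Pa_j,\partial\iota\rangle$. Itô's formula for $\iota+\varepsilon\chi$ reads
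$$\iota(z_t^\varepsilon)=\iota(z_0)+\int_0^t\mathcal L\iota(z_s^\varepsilon)\,ds+\sum_j\int_0^t\Sigma_j(z_s^\varepsilon)\,dB^j+r_t,$$
where
$$r_t=\varepsilon\chi(v_0)-\varepsilon\chi(v_t^\varepsilon)+\varepsilon\int_0^t\mathcal K\chi\,ds+\varepsilon\sqrt{2T_a}\sum_j\int_0^t\langle a_j,\partial\chi\rangle\,dB^j+\sqrt{2T_c\varepsilon}\sum_l\int_0^t\langle\gamma_l,\partial\chi\rangle\,d\tilde B^l.$$
On $\{|Pv|\le R\}$ we have $|\chi|+|\partial\chi|\le CG_1$ and $|\mathcal K\chi|\le CG_2$. Thus (3.5) and (3.6) imply $\mathbb E\sup_{t\le\tau}|r_t|^2\le C\varepsilon$.

The process $\iota(z_t)$ satisfies the same equation with $r=0$. The coefficients $\mathcal L\iota$ and $\Sigma_j$ are Lipschitz on the compact set $\iota(\{|u|\le R\})$. The inequalities of Doob and Gronwall therefore yield
$$\mathbb E\sup_{t\le\tau}|\iota(z_t^\varepsilon)-\iota(z_t)|^2\le C\varepsilon. \tag{3.7}$$

Finally, since $z$ does not explode, we may choose $R$ so that $\sup_{t\le t_1}|u_t|\le R-1$ with probability at least $1-\delta/2$. On this event, $\tau<t_1$ forces $|\iota(z^\varepsilon_\tau)-\iota(z_\tau)|\ge c$. By (3.7) this has probability $O(\varepsilon)$. Chebyshev's inequality and (3.7) now give the assertion. ∎

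Note that the limit does not depend on $\Gamma$, and that the noise of the contact has disappeared from it. Without an ambient bath the limit is deterministic.

**Corollary 3.3.** *Suppose that $A=0$, $F=-\operatorname{grad}V$ and $T_c>0$. Then the limit equations are*
$$\dot q=u,\qquad P\nabla_tu=-P\operatorname{grad}V-T_cH. \tag{3.8}$$
*They preserve the Gibbs measure $e^{-E/T_c}\nu$, where $E=\frac12|u|^2+V$, and $-T_cH$ is the only velocity-independent correction of (2.2) with this property. They agree with (2.2) if and only if $H=0$. They agree with (2.2) for some modified potential if and only if $\beta$ is exact.*

*Proof.* Add a section $Z$ of $D$ to the right-hand side of (2.2). By Proposition 2.1, the divergence of the resulting field with respect to $e^{-E/T_c}\nu$ is $-\beta(u)-\langle Z,u\rangle/T_c$. This vanishes exactly when $Z=-T_cH$. The other assertions can be read off from (3.8). ∎

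## 4. *Steady states*

In this section and the next we make the following assumption:

**(H)** *$D$ is bracket generating, $A_D$ is positive definite, and $T_a>0$.*

By a **steady state** we mean an invariant probability measure.

Under (H), $A+\Gamma/2$ is positive definite. Hence for $0<\varepsilon\le1$,
$$\langle(A+\varepsilon^{-1}\Gamma)v,v\rangle\ge c|v|^2+c\,\varepsilon^{-1}|w|^2. \tag{4.1}$$
Consequently $\mathcal L_\varepsilon G_p\le C-cG_p$, with constants depending on $p$ and $\varepsilon$. In the same way, $\mathcal LG_p\le C-cG_p$. By (A.1), both (3.1) and (3.2) have steady states, and these have finite moments of all orders.

### 4.1. *The limit system*

**Proposition 4.1.** *The system (3.2) has exactly one steady state $\mu$, and $\mu=\rho\,\nu$ with $\rho$ smooth.*

*Proof.* The noise fields span the tangent spaces of the fibres of $D$. Their brackets with the drift project, up to a nonzero constant, onto the fields $Pa_j$, which span $D$. As $D$ is bracket generating, further brackets project onto a spanning set of $TQ$. So every steady state has a smooth density, by (A.3).

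When the noises are replaced by controls, $P\nabla_tu$ can be prescribed freely. Any two points of $D$ can then be joined in any given time. Indeed, one first brakes to rest. Next one follows a piecewise smooth path tangent to $D$, which exists by Chow's theorem, stopping at each corner. Then one accelerates to the final velocity. By (A.4), every steady state has full support, so its density is positive on an open dense set.

If there were two steady states, the positive and negative parts of their difference would be invariant. After normalization they would be mutually singular steady states, which contradicts the preceding paragraph. ∎

### 4.2. *Convergence of steady states and heat currents*

For each $\varepsilon$, let $\mu_\varepsilon$ be any steady state of (3.1). The energy balance alone bounds its second moment only by $C/\varepsilon$. To do better we use the sign of one term in the corrected equation.

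**Lemma 4.2.** *One has $\int|v|^4d\mu_\varepsilon\le C$ for all small $\varepsilon$.*

*Proof.* Write $[f]=\int f\,d\mu_\varepsilon$ and $y=1+[\,|v|^4]<\infty$. We use $[\mathcal L_\varepsilon f]=0$ for two polynomials $f$ in $v$.

First take $f=|v|^6$. By (4.1),
$$\mathcal L_\varepsilon|v|^6\le-c|v|^6-c\,\varepsilon^{-1}|v|^4|w|^2+C|v|^5+C\varepsilon^{-1}|v|^4.$$
Absorbing the term $C|v|^5$ by Young's inequality, we obtain
$$\varepsilon[\,|v|^6]+[\,|v|^4|w|^2]\le Cy. \tag{4.2}$$

Next put $N=S(u,u)\in D^\perp$ and
$$\varphi=\tfrac14|u|^4,\qquad \chi=|u|^2\langle\Gamma^{-1}N,w\rangle.$$
We have $Y\varphi=w^h\varphi=0$ and $\partial\varphi=|u|^2u$. Since $\langle S(u,w),u\rangle=\langle N,w\rangle$, the term $\mathcal O\chi=-|u|^2\langle N,w\rangle$ cancels the term of (3.3) that contains $S(u,w)$. Hence
$$\mathcal K\varphi+\mathcal O\chi\le-c|u|^4+C\big(1+|v|^3+|v|^3|w|+|v|^3|w|^2\big).$$
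The function $X\chi$ is a homogeneous polynomial of degree six in $v$. By (2.1), its value at $w=0$ is
$$-|u|^2\langle\Gamma^{-1}N,N\rangle\le0.$$
It follows that $X\chi\le C|v|^5|w|$, and so $\mathcal K\chi\le C(1+|v|^5+|v|^5|w|)$.

Now take $f=\varphi+\varepsilon\chi$, and use $|v|^4\le|u|^4+2|v|^2|w|^2$. This gives
$$y\le C\big[\,1+|v|^3+|v|^3|w|+|v|^3|w|^2+|v|^2|w|^2\big]+C\varepsilon\big[\,|v|^5+|v|^5|w|\,\big].$$
We have $[\,|w|^2]\le[\,|v|^2]\le y^{1/2}$ and $[\,|v|^3]\le y^{3/4}$. Hölder's inequality and (4.2) bound the remaining terms:
$$\begin{aligned}
[\,|v|^2|w|^2]\le[\,|v|^3|w|\,]&\le[\,|v|^4|w|^2]^{1/2}[\,|v|^2]^{1/2}\le Cy^{3/4},\\
[\,|v|^3|w|^2]&\le[\,|v|^4|w|^2]^{3/4}[\,|w|^2]^{1/4}\le Cy^{7/8},\\
\varepsilon[\,|v|^5+|v|^5|w|\,]&\le\varepsilon[\,|v|^6]^{1/2}\big([\,|v|^4]^{1/2}+[\,|v|^4|w|^2]^{1/2}\big)\le C\varepsilon^{1/2}y.
\end{aligned}$$
Thus $y\le Cy^{7/8}+C\varepsilon^{1/2}y$, which bounds $y$ for small $\varepsilon$. ∎

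In the state $\mu_\varepsilon$, the work done by the system and the heat received from the two baths, all per unit time, are
$$\mathcal W^\varepsilon=-\int\langle F,v\rangle\,d\mu_\varepsilon,\quad
\mathcal Q_a^\varepsilon=\int\big(T_a\operatorname{tr}A-\langle Av,v\rangle\big)d\mu_\varepsilon,\quad
\mathcal Q_c^\varepsilon=\frac1\varepsilon\int\big(T_c\operatorname{tr}\Gamma-\langle\Gamma v,v\rangle\big)d\mu_\varepsilon.$$
For the limit system we put
$$b=\int\beta(u)\,d\mu,\quad \mathcal W=-\int\langle F,u\rangle\,d\mu,\quad
\mathcal Q_a=\int\big(T_a\operatorname{tr}A_D-\langle A_Du,u\rangle\big)d\mu,\quad \mathcal Q_c=-T_c\,b.$$
Applying the generators to the kinetic energy and integrating, we get the first law in both cases:
$$\mathcal W^\varepsilon=\mathcal Q^\varepsilon_a+\mathcal Q^\varepsilon_c,\qquad \mathcal W=\mathcal Q_a+\mathcal Q_c. \tag{4.3}$$

**Theorem 4.3.** *As $\varepsilon\to0$, $\mu_\varepsilon$ converges weakly to the measure under which $(q,u)$ has law $\mu$ and, given $(q,u)$, the vector $w$ is a centred Gaussian on $D_q^\perp$ with covariance $T_c\,\mathrm{Id}$. Moreover,*
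$$\mathcal W^\varepsilon\to\mathcal W,\qquad \mathcal Q_a^\varepsilon\to\mathcal Q_a+(T_a-T_c)\Lambda,\qquad \mathcal Q_c^\varepsilon\to\mathcal Q_c-(T_a-T_c)\Lambda,$$
*where $\Lambda=\int(\operatorname{tr}A-\operatorname{tr}A_D)\,d\mu$.*

*Proof.* By Lemma 4.2 the family $\mu_\varepsilon$ is tight as $\varepsilon\to0$. Let $\bar\mu$ be a weak limit along a sequence. By the same lemma, integrals of continuous functions bounded by $CG_1$ converge along that sequence.

Let $f\in C_c^\infty(D)$, let $\xi$ be a section of $D^\perp$, and put
$$\xi_s=e^{-s\Gamma}\xi,\qquad \varphi_s=f\exp\big(i\langle\xi_s,w\rangle+\tfrac12T_c|\xi_s|^2\big),\qquad s\ge0.$$
Differentiation gives $\partial\varphi_s/\partial s=\mathcal O\varphi_s$. For each $s$ we have $|\mathcal K\varphi_s|\le CG_1$, and so
$$\int\mathcal O\varphi_s\,d\mu_\varepsilon=-\varepsilon\int\mathcal K\varphi_s\,d\mu_\varepsilon\to0.$$
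Hence $\int\varphi_s\,d\bar\mu$ does not depend on $s$. Letting $s\to\infty$, we find $\int\varphi_0\,d\bar\mu=\int f\,d\bar\mu$. Since $f$ and $\xi$ are arbitrary, the conditional law of $w$ under $\bar\mu$ is the stated Gaussian.

For $\varphi\in C_c^\infty(D)$ we have $\int\mathcal K\varphi\,d\mu_\varepsilon=0$, because $\mathcal O\varphi=0$. Passing to the limit and using (3.4), we obtain $\int\mathcal L\varphi\,d\bar\mu=0$. By (A.2) and Proposition 4.1, the law of $(q,u)$ under $\bar\mu$ is $\mu$. This determines $\bar\mu$, so the whole family converges.

The limits of $\mathcal W^\varepsilon$ and $\mathcal Q_a^\varepsilon$ follow by Gaussian integration in $w$. That of $\mathcal Q_c^\varepsilon$ follows from (4.3). ∎

The term $(T_a-T_c)\Lambda$ is the ordinary heat leak through the forbidden velocities. It vanishes if the $a_j$ are tangent to $D$. The current $\mathcal Q_c=-T_cb$ is of a different nature: it is the power of the force $-T_cH$.

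## 5. *The second law*

### 5.1. *The entropy balance*

Write $|\xi|_A^2=\langle A_D\xi,\xi\rangle$. We define the **entropy production** of the steady state $\mu=\rho\,\nu$ by
$$\sigma=\frac1{T_a}\int_{\{\rho>0\}}\frac{|T_a\,\partial\rho+\rho u|_A^2}{\rho}\,d\nu\ \ge0.$$

**Proposition 5.1.** *The number $\sigma$ is finite, and*
$$\mathcal W=(T_a-T_c)\,b-T_a\sigma. \tag{5.1}$$

*Proof.* Let $Z$ be the first order part of $\mathcal L$. By Proposition 2.1, $\operatorname{div}_\nu Z=-h$, where $h=\beta(u)+\operatorname{tr}A_D$. The density therefore satisfies
$$\mathcal L^*\rho=-Z\rho+h\rho+T_a\operatorname{tr}(A_D\,\partial^2\rho)=0.$$
For $\delta>0$ define $\Phi$ on $[0,\infty)$ by $\Phi(0)=\Phi'(0)=0$ and
$$\Phi''(s)=\frac1{(s+\delta)(1+\delta s)}.$$
Then $0\le\Phi(s)\le C_\delta s$. As $\delta\downarrow0$, $\Phi''(s)$ increases to $1/s$, and $s\Phi'(s)-\Phi(s)=\int_0^st\,\Phi''(t)\,dt$ increases to $s$. The chain rule gives
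$$\mathcal L^*\big(\Phi(\rho)\big)=T_a\Phi''(\rho)\,|\partial\rho|_A^2-h\,\big(\rho\,\Phi'(\rho)-\Phi(\rho)\big).$$

Integrate this against $\zeta_R=\zeta(|u|^2/R^2)$, where $\zeta$ is smooth and nonincreasing, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Since $Y\zeta_R=0$, the functions $\mathcal L\zeta_R$ are bounded uniformly in $R\ge1$. They vanish for $|u|<R$, so $\int\Phi(\rho)\,\mathcal L\zeta_R\,d\nu\to0$ as $R\to\infty$. Let first $R\to\infty$ and then $\delta\to0$. Monotone and dominated convergence give
$$T_a\int_{\{\rho>0\}}\frac{|\partial\rho|_A^2}{\rho}\,d\nu=\int h\,d\mu=b+\int\operatorname{tr}A_D\,d\mu.$$

Note that $\partial\rho=0$ wherever $\rho=0$. By the Cauchy–Schwarz inequality, $\langle A_Du,\partial\rho\rangle$ is $\nu$-integrable. Integration by parts with the same cut-off shows that its integral is $-\int\operatorname{tr}A_D\,d\mu$. Expanding the square in the definition of $\sigma$, we conclude that
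$$\sigma=b-\mathcal Q_a/T_a.$$
Since $\mathcal Q_a=\mathcal W+T_cb$ by (4.3), this is (5.1). ∎

For $T_c>0$, the last display is the Clausius relation $\sigma=-\mathcal Q_c/T_c-\mathcal Q_a/T_a$.

**Proposition 5.2.** *One has $\sigma=0$ if and only if*
$$PF+(T_a-T_c)H=P\operatorname{grad}\Psi \tag{5.2}$$
*for some $\Psi\in C^\infty(Q)$. In that case $\rho$ is proportional to $\exp\big((\Psi-\frac12|u|^2)/T_a\big)$.*

*Proof.* We have $\sigma=0$ if and only if $T_a\partial\rho+\rho u=0$ everywhere. This means that $\rho=r(q)\,e^{-|u|^2/2T_a}$ with $r\ge0$ smooth. For a density of this form, the equation $\mathcal L^*\rho=0$ reduces to
$$T_a\,dr(u)=r\,\langle PF+(T_a-T_c)H,\,u\rangle\qquad(u\in D). \tag{5.3}$$
Along any curve tangent to $D$, this is a homogeneous linear differential equation for $r$. By Chow's theorem, $r$ vanishes either everywhere or nowhere. So $r>0$, and (5.2) holds with $\Psi=T_a\log r$.

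Conversely, (5.2) implies that $r=e^{\Psi/T_a}$ satisfies (5.3). After normalization it gives the steady state, by (A.2) and Proposition 4.1. ∎

### 5.2. *The problem of Jagla, Bloch and Rojo*

We can now decide which systems are able to do work.

**Theorem 5.3.** *Assume (H), and let $0\le T_c<T_a$. The following statements are equivalent:*

1. *the free nonholonomic flow preserves a smooth positive density;*
2. *the modular form $\beta$ is exact;*
3. *$\mathcal W\le0$ for every force field $F$;*
4. *$\sigma=0$ for some potential force $F=-\operatorname{grad}V$, and then for every such force.*

*If they fail, let $V$ be any potential, let $0<\kappa<T_a-T_c$, and take $F=-\operatorname{grad}V-\kappa H$. Then*
$$\mathcal W>0,\qquad \frac{\mathcal W}{\mathcal Q_a}=\frac{\kappa}{\kappa+T_c}. \tag{5.4}$$
*For any force field with $\mathcal W>0$, one has $\mathcal Q_a>0$ and $\mathcal W/\mathcal Q_a\le1-T_c/T_a$.*

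*Proof.* Statements 1 and 2 are equivalent by Proposition 2.1. Statements 2 and 4 are equivalent by Proposition 5.2, because $T_a\ne T_c$.

For any $\psi\in C^\infty(Q)$ we have $\int d\psi(u)\,d\mu=\int\mathcal L\psi\,d\mu=0$. If $\beta$ is exact, it follows that $b=0$ for every $F$. Then (5.1) gives $\mathcal W=-T_a\sigma\le0$. So 2 implies 3.

Suppose that $\beta$ is not exact, and take $F=-\operatorname{grad}V-\kappa H$. The potential does no work on average, so $\mathcal W=\kappa b$. Now (5.1) becomes
$$(T_a-T_c-\kappa)\,b=T_a\sigma.$$
The left-hand side of (5.2) equals $-P\operatorname{grad}V+(T_a-T_c-\kappa)H$, which is not of the form $P\operatorname{grad}\Psi$. Hence $\sigma>0$, and therefore $b>0$. Thus $\mathcal W=\kappa b>0$ and $\mathcal Q_a=(\kappa+T_c)b$. This proves (5.4), and shows that 3 implies 2.

Finally, if $\mathcal W>0$, then (5.1) gives $b\ge\mathcal W/(T_a-T_c)$. Hence $\mathcal Q_a=\mathcal W+T_cb\ge T_a\mathcal W/(T_a-T_c)$. ∎

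For $T_c=0$, equation (3.2) involves a single bath, and statement 3 is the Kelvin–Planck form of the second law. We have thus answered the second question of the Introduction.

**Corollary 5.4.** *Assume (H). A system with ideal constraints, coupled to one heat bath, obeys the Kelvin–Planck principle for all force fields if and only if its free flow has an invariant volume. If instead the contact has the temperature of the bath, then the limit system (3.2) obeys that principle for every constraint distribution satisfying (H).*

*Proof.* The first assertion is Theorem 5.3 with $T_c=0$. The second is (5.1) with $T_c=T_a$. ∎

**Remark 5.5.** Suppose that $\beta=d\psi|_D$ and $F=-\operatorname{grad}V$. By Proposition 5.2, the stationary density of $q$ is proportional to
$$\exp\Big(-\frac V{T_a}+\Big(1-\frac{T_c}{T_a}\Big)\psi\Big).$$
Ideal constraints therefore alter the Boltzmann distribution by the factor $e^\psi$. This is an effect of the kind found in [12]. Within the viscous model (3.1), its logarithm is proportional to the temperature difference between the bath and the contact, so the effect vanishes at thermal equilibrium.

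### 5.3. *Efficiency*

Feynman's ratchet is permanently in contact with two baths, and the resulting heat flow keeps it away from the Carnot efficiency [21]. Autonomous engines are known to need a singular limit in order to approach that efficiency [23]. The realization of a constraint provides such a limit.

**Corollary 5.6.** *Assume (H). Suppose that $\beta$ is not exact, that the $a_j$ are tangent to $D$, and that $0<T_c<T_a$. For every $\eta<1-T_c/T_a$ there is a force field $F$ such that, for all small $\varepsilon$, the steady states of the unconstrained system (3.1) satisfy*
$$\mathcal W^\varepsilon>0,\qquad \mathcal W^\varepsilon/\mathcal Q_a^\varepsilon>\eta.$$

*Proof.* Choose $\kappa\in(0,T_a-T_c)$ with $\kappa/(\kappa+T_c)>\eta$, and take $F=-\kappa H$. Apply (5.4) and Theorem 4.3, in which $\Lambda=0$. ∎

## 6. *Examples*

In both examples $TQ$ has a global frame with constant Gram matrix, part of which spans $D$. Let $E$ be a frame field in $D$, and let $U$ be the extension of $u$ with constant coefficients. Then $\langle u,\nabla_uE\rangle=\langle u,[U,E]\rangle$. For $A=0$, the limit equations become
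$$\frac d{dt}\langle u,E\rangle=\langle u,[U,E]\rangle+\langle F,E\rangle-T_c\,\beta(E). \tag{6.1}$$

### 6.1. *The Chaplygin sleigh*

Let $Q=\mathbb T^2\times S^1$, where $(x,y)$ is the position of the blade and $\theta$ its heading. Put
$$E_1=\cos\theta\,\partial_x+\sin\theta\,\partial_y,\qquad E_2=\partial_\theta,\qquad E_3=-\sin\theta\,\partial_x+\cos\theta\,\partial_y.$$
Then $[E_2,E_1]=E_3$, $[E_2,E_3]=-E_1$ and $[E_1,E_3]=0$. The kinetic energy of the velocity $v_1E_1+\omega E_2+v_3E_3$ is
$$\tfrac12m\big(v_1^2+(v_3+a\omega)^2\big)+\tfrac12I\omega^2,$$
where $a>0$ is the distance from the blade to the centre of mass. The constraint is $v_3=0$, and it is bracket generating.

With $J=I+ma^2$, the line $D^\perp$ is spanned by $E_3-(ma/J)E_2$. Formula (2.4) gives $\beta(E_1)=ma/J$ and $\beta(E_2)=0$. This form is not exact, since $E_1\psi$ vanishes at a maximum of $\psi$.

Following [14], take the ambient friction
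$$\langle Av,v\rangle=\lambda_\parallel v_1^2+\lambda_\perp(v_3+a\omega)^2.$$
For $F=0$, Theorem 3.2 gives the limit equations
$$\begin{aligned}
m\,dv_1&=\big(ma(\omega^2-T_c/J)-\lambda_\parallel v_1\big)\,dt+\sqrt{2\lambda_\parallel T_a}\,dB^1,\\
J\,d\omega&=-(ma\,v_1+\lambda_\perp a^2)\,\omega\,dt+a\sqrt{2\lambda_\perp T_a}\,dB^2.
\end{aligned}\tag{6.2}$$
If $\lambda_\parallel,\lambda_\perp,T_a>0$, then (H) holds. The load $-\kappa H$ of Theorem 5.3 is a constant pull backwards along the blade. For $T_c<T_a$, the sleigh tows any such load with $0<\kappa<T_a-T_c$.

Now let $\lambda_\parallel=0$ and $\lambda_\perp,T_a,T_c>0$. Then (6.2) is the adaptive Langevin thermostat of Jones and Leimkuhler [15]. Substitution shows that it has the stationary density
$$\exp\Big(-\frac{m(v_1-\bar v)^2+J\omega^2}{2T_c}\Big),\qquad\text{where}\qquad \frac{m\bar v}{a\lambda_\perp}=\frac{T_a}{T_c}-1.$$
This relation is the straight line drawn through the numerical data in [14] as a guide to the eye. It is thus exact for the limit equations. In this case $A_D$ is degenerate, so Theorem 4.3 does not apply, and we make no claim about the steady states at finite $\varepsilon$.

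### 6.2. *The Nosé–Hoover thermostat*

Let $Q$ be the quotient of $\mathbb R^d\times\mathbb R\times\mathbb R^d$ by the maps
$$(x,s,z)\mapsto(x+k,\ s+j,\ z+jx+l),\qquad k,l\in\mathbb Z^d,\ j\in\mathbb Z.$$
The vector valued form $\vartheta=dz-s\,dx$ descends to $Q$. Take the constraints $\vartheta=0$, any potential $V$ on $\mathbb T^d$, and the metric
$$|dx-\vartheta|^2+|\vartheta|^2+M\,ds^2,\qquad M>0.$$

The distribution $D$ is spanned by $\partial_s$ and the fields $e_i=\partial_{x_i}+s\,\partial_{z_i}$. The fields $N_i=\partial_{z_i}+e_i$ form an orthonormal frame of $D^\perp$. From $[\partial_s,N_i]=N_i-e_i$ and $[e_j,N_i]=0$ we get $\beta(\partial_s)=d$ and $\beta(e_i)=0$.

Write $u=\sum_ip_ie_i+\xi\,\partial_s$. Since $[\partial_s,e_i]=\partial_{z_i}$ and $\langle u,\partial_{z_i}\rangle=-p_i$, equation (6.1) becomes
$$\dot x=p,\qquad \dot p=-\operatorname{grad}V-\xi p,\qquad M\dot\xi=|p|^2-d\,T_c.$$
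These are the equations of Nosé and Hoover [13, 20]. By Theorem 3.2, this deterministic thermostat is the strong friction limit of a mechanical system coupled to an ordinary heat bath. Its target temperature is the temperature of that bath.

## *Appendix: Standard facts on diffusions*

Consider a non-exploding diffusion with smooth coefficients and generator $\mathcal G$ on a Euclidean vector bundle over $Q$. As above, the noise fields are tangent to the fibres and constant along each of them.

**(A.1)** (See [18].) Suppose that $\mathcal GG_p\le C_p-c_pG_p$ for every integer $p\ge1$. Then there is an invariant probability measure, and every such measure $\mu$ has finite moments of all orders. By Itô's formula, $\int\mathcal G\varphi\,d\mu=0$ whenever $\varphi$ is smooth and $\varphi$, $\partial\varphi$ and $\mathcal G\varphi$ grow at most polynomially.

**(A.2)** (Echeverría; see [6, Theorem 4.9.17].) A probability measure $\mu$ is invariant if $\int\mathcal G\varphi\,d\mu=0$ for all smooth compactly supported $\varphi$.

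**(A.3)** (Hörmander [24].) If the drift, the noise fields and their iterated brackets span every tangent space, then every distributional solution of $\mathcal G^*\rho=0$ is smooth.

**(A.4)** (Stroock and Varadhan [25].) Replace the noises by piecewise continuous controls. If the resulting control system leads from $z_0$ to $z_1$ in time $t$, then $z_1$ lies in the support of the law at time $t$ of the diffusion started at $z_0$.
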